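\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Laplace}{\boldsymbol{\Delta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

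\title{Efficient drift estimation for discretely sampled SPDEs\\ without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{tabular}{l@{\ \ }p{350pt}}
\hline\\[-.2em]
\textsc{Abstract}: & We estimate the drift coefficient of a fractional stochastic heat equation from its first $N$ Fourier modes, recorded at $M$ instants of $[0,T]$. The available central limit theorems as $N\to\infty$ either keep the time grid fixed or require it to be very fine. We show that the maximum likelihood estimator (MLE) based on the exact transition densities needs no relation between $N$, $M$ and $T$. For every $N$ and every grid, its Kolmogorov distance to the normal law is at most $CJ^{-1/2}$, where $J$ is the normalized Fisher information and $C$ is an absolute constant. This order is attained. The bound is for zero initial data, and it extends to arbitrary initial data up to a logarithmic factor. For $T$ bounded away from zero, the MLE is asymptotically efficient whenever a consistent estimator exists. We also treat unknown volatility, and we give necessary and sufficient conditions for consistency and asymptotic normality of the time discretized MLE of Cialenco, Delgado-Vences and Kim.\\[0.5em]
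\textsc{Keywords:} & fractional stochastic heat equation, spectral approach, discrete sampling, maximum likelihood, Berry--Esseen bound, asymptotic efficiency.\\
\textsc{MSC2020:} & 60H15, 62F12, 62M05, 60F05\\[1em]
\hline
\end{tabular}}

\section{Introduction}
A large part of the statistical theory of parabolic stochastic partial differential equations (SPDEs) follows the spectral approach of Huebner and Rozovskii \cite{HR}, in which the data are the first $N$ Fourier modes of one solution; see the surveys \cite{Lot,Cia}. Consider the coefficient $\theta$ in front of $(-\Laplace)^\beta$ in dimension $d$, and put $p:=2\beta/d$. If the modes are recorded continuously on $[0,T]$, the maximum likelihood estimator (MLE) of $\theta$ converges at the rate $\sqrt{TN^{1+p}}$ \cite{CDK}, and Wasserstein bounds for its normal approximation are given in \cite{EAA,DS}.

For modes recorded at $M$ instants, two extreme regimes have been studied. When the grid is fixed and $N\to\infty$, Piterbarg and Rozovskii \cite{PR} showed that the MLE is efficient with rate $\sqrt N$. K\v r\'i\v z \cite{Kriz} obtained this rate for an explicit estimator, with a Berry--Esseen bound on compact sets. At the other extreme, Cialenco, Delgado-Vences and Kim \cite{CDK} replaced the integrals in the continuous time MLE by sums, and let $N$, $M$ and $T$ grow together. The best results we know for this discretized MLE are due to Douissi and Alshahrani \cite{DS}. They prove consistency and, respectively, asymptotic normality with a Wasserstein bound, under the conditions
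\begin{equation}\label{eq:DS}
TN^{p}/M\to0,\qquad\qquad T^3N^{3p+1}/M^2\to0 .
\end{equation}
For the heat equation on an interval with $T$ fixed, the second condition reads $M\gg N^{7/2}$. The related problem of sampling in the physical domain was studied, for $d=\beta=1$, by Hildebrandt and Trabs \cite{HT}, whose lower bounds use the order of the Fisher information of discretely sampled modes.

\smallskip\noindent
\textbf{The goal of this paper} is to remove the growth conditions altogether. Let $\theta_0$ be the true parameter, let $\wh\theta$ maximize the exact likelihood of the discrete sample over $[0,\infty)$, and let $J/\theta_0^2$ be the Fisher information of this sample. We obtain the following results.
\begin{enumerate}[$\rhd$]
\item The main result, Theorem~\ref{th:main}, is non-asymptotic. For zero initial data it states that
\[
\sup_{x\in\bR}\Big|\bP\big(\sqrt J\,(\wh\theta/\theta_0-1)\le x\big)-\Phi(x)\Big|\le\frac{C}{\sqrt J}
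\]
for \emph{every} $N$, \emph{every} time grid, uniform or not, and all values of the parameters, with one absolute constant $C$. We prove a matching lower bound, and we cover arbitrary initial data at the cost of a logarithmic factor.
\item For $T$ bounded away from zero, Theorem~\ref{th:eff} gives a dichotomy: either $\wh\theta$ is asymptotically normal and efficient, or no consistent estimator exists. On uniform grids with zero initial data, the optimal rate is $\sqrt{NM\wedge TN^{1+p}}$, and we compute the optimal variance. It equals the continuous time variance exactly when $TN^p/M\to0$. In the example above, full efficiency thus needs only $M\gg N^2$, and asymptotic normality holds even for $M=1$.
\item In Section~\ref{sec:sigma} the volatility is unknown as well. On uniform grids with bounded step the optimal rate becomes $\sqrt{T(N\wedge(M/T)^{1/p})^{1+p}}$, and the joint MLE is efficient for $\theta$, again with a Berry--Esseen bound.
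\item In Section~\ref{sec:Euler} we show that both conditions in \eqref{eq:DS} are necessary for the discretized MLE, and we find its limit law at the normality threshold. So the estimator has to be changed in order to go beyond \eqref{eq:DS}. It also follows that the weaker conditions stated in \cite{CDK} do not suffice; see Remark~\ref{rem:CDK}.
\end{enumerate}
The proofs use three classical ideas: the reduction of a Berry--Esseen bound for an estimator to one for the score \cite{Pf}, the control of likelihood ratios through Hellinger affinities \cite{IH}, and the Malliavin--Stein bound \cite{NP}. Most of the work goes into making them uniform over all sampling schemes. The technical proofs and the required facts on Gaussian likelihoods are collected in the appendices.

\smallskip\noindent
\textbf{Remaining questions.} For unknown volatility we treat only uniform grids with bounded step, zero initial data and a compact range for $\theta$. We have not proved an analogue of Theorem~\ref{th:main} with an absolute constant in that case. Our arguments also rely on the Gaussian and Markov structure of the modes, so they do not cover nonlinear equations or noise that is fractional in time.

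\section{The model and its Fisher information}\label{sec:setup}
We write $a\simeq b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ stays between two positive constants. The letters $c,C$ denote positive constants whose values may vary. For a random variable $F$ we put $d_K(F):=\sup_x|\bP(F\le x)-\Phi(x)|$, where $\Phi$ is the standard normal distribution function. The operator and Hilbert--Schmidt norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_2$.

Let $G\subset\bR^d$ be a smooth bounded domain. Let $(h_k)$ be an orthonormal eigenbasis of the Dirichlet Laplacian on $G$, with $-\Laplace h_k=\lambda_k^2h_k$ and $0<\lambda_1\le\lambda_2\le\cdots$. By Weyl's law, $\mu_k:=\lambda_k^{2\beta}\simeq\varpi^\beta k^p$ for some $\varpi>0$. As in \cite{CDK}, the equation is
\begin{equation}\label{eq:SPDE}
\mathrm dU+\theta(-\Laplace)^\beta U\dif t=\sigma\sum_{k\ge1}\lambda_k^{-\gamma}h_k\dif w_k(t),\qquad U(0)=U_0 .
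\end{equation}
Here the $w_k$ are independent Brownian motions, $\theta,\sigma,\beta>0$ and $\gamma\ge0$. The initial value is deterministic, with $\sum_k\lambda_k^{2s}(U_0,h_k)^2<\infty$ for some $s\in\bR$. Except in Section~\ref{sec:sigma}, $\sigma$ is known. All that we use about \eqref{eq:SPDE} is that the rescaled modes $X_k:=\sigma^{-1}\lambda_k^\gamma u_k$, where $u_k=(U,h_k)$, are independent Ornstein--Uhlenbeck processes:
\[
\mathrm dX_k=-\theta\mu_kX_k\dif t+\mathrm dw_k,\qquad X_k(0)=:x_k .
\]

The data are $X_{k,i}:=X_k(t_i)$ for $k\le N$, on an arbitrary grid $0=t_0<\dots<t_M=T$ with steps $\Delta_i:=t_i-t_{i-1}$. Sums $\sum_{k,i}$ run over the $n:=NM$ pairs $1\le k\le N$, $1\le i\le M$. Define
\[
g(y):=\frac{2y}{1-e^{-2y}},\qquad B(y):=e^{-2y}g(y)=g(y)-2y,\qquad g(0)=B(0)=1 .
\]
The function $g$ increases, while $g(y)/y$ and $B$ decrease. For $y>0$,
\begin{equation}\label{eq:gB}
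1+y<g(y)\le1+2y,\qquad \frac{yg'(y)}{g(y)}=1-B(y)\asymp y\wedge1,\qquad yB(y)=\frac{y^2}{2\sinh^2y}\,(1-e^{-2y}).
\end{equation}
Put $y=y_{k,i}:=\theta\mu_k\Delta_i$. Given the past, $X_{k,i}$ is normal with mean $e^{-y}X_{k,i-1}$ and variance $\Delta_i/g(y)$. Up to an additive constant, the log-likelihood is therefore
\[
\ell(\theta)=\frac12\sum_{k,i}\Big[\log g(y)-\frac{g(y)}{\Delta_i}\big(X_{k,i}-e^{-y}X_{k,i-1}\big)^2\Big].
\]
It is continuous on $[0,\infty)$ and almost surely tends to $-\infty$ as $\theta\to\infty$. The \emph{exact MLE} $\wh\theta$ is its smallest maximizer on $[0,\infty)$.

In terms of the standardized innovations $\xi_{k,i}$ at $\theta$, which are independent $\cN(0,1)$ variables under $\bP_\theta$,
\[
\theta\ell'(\theta)=\sum_{k,i}\Big[\tfrac12(1-B(y))(1-\xi_{k,i}^2)-ye^{-y}\sqrt{g(y)/\Delta_i}\;X_{k,i-1}\xi_{k,i}\Big].
\]
All terms here are uncorrelated. Hence the normalized Fisher information $J(\theta):=\theta^2\E_\theta\ell'(\theta)^2$ equals $J^0(\theta)+J^1(\theta)$, where
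\begin{equation}\label{eq:J}
\begin{split}
J^0(\theta)&=\frac12\sum_{k,i}\Big[(1-B(y))^2+yB(y)\big(1-e^{-2\theta\mu_kt_{i-1}}\big)\Big],\\
J^1(\theta)&=\sum_{k,i}\theta\mu_kx_k^2\,e^{-2\theta\mu_kt_{i-1}}\,yB(y).
\end{split}
\end{equation}

\begin{lemma}\label{lem:J}
\begin{enumerate}[(a)]
\item With absolute constants, $J^0(\theta)\asymp\sum_{k,i}(y\wedge1)(\theta\mu_kt_i\wedge1)$.
\item $J^1(\theta)\le\frac\theta2\sum_k\mu_kx_k^2(1-e^{-2\theta\mu_kT})$. If all $y_{k,i}\le1$, the reverse inequality holds up to an absolute constant.
\item If $\theta\mu_1T\ge\eta>0$, then $J^0(\theta)\asymp\sum_{k,i}(y\wedge1)\ge(\eta\wedge1)N$, with constants depending only on $\eta$.
\end{enumerate}
\end{lemma}
\noindent The proof is in Appendix~\ref{app:lemmas}.

\section{Normal approximation and efficiency of the exact MLE}\label{sec:exact}
From now on $\bP=\bP_{\theta_0}$, and we use the notation
\[
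J:=J(\theta_0),\qquad a_k:=\theta_0\mu_k,\qquad \cE:=\sum_{k\le N}a_kx_k^2,\qquad \kappa:=2+\log^+(\cE/J).
\]
Thus $\kappa=2$ if $U_0=0$. With the indices $(k,i)$ suppressed and $r>0$, we also put
\[
z:=a_k\Delta_i,\qquad v:=\frac{\Delta_i}{g(z)}=\frac{1-e^{-2z}}{2a_k},\qquad
\alpha_r:=\sqrt{\frac{g(rz)}{g(z)}},\qquad b_r:=\frac{\alpha_r\,(e^{-z}-e^{-rz})}{\sqrt v}.
\]
Note that $\alpha_r$ lies between $1$ and $\sqrt r$. Primes and superscripts $(j)$ denote derivatives in $r$.

Order the pairs $(k,i)$ lexicographically. The vector $\xi$ with entries $(X_{k,i}-e^{-z}X_{k,i-1})/\sqrt v$ is standard normal in $\bR^n$. The centered variables $Y_{k,i}:=X_{k,i}-x_ke^{-a_kt_i}$ are linear in $\xi$, and $(S\xi)_{k,i}:=Y_{k,i-1}$ defines a strictly lower triangular matrix $S$. At the parameter $r\theta_0$, the standardized innovations are $\alpha_r\xi_{k,i}+b_rX_{k,i-1}$. They form the vector $R_r\xi+f_r$, where
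\begin{equation}\label{eq:R}
R_r:=\diag(\alpha_r)+\diag(b_r)S,\qquad (f_r)_{k,i}:=b_r\,x_ke^{-a_kt_{i-1}} .
\end{equation}
Consequently, $\ell(r\theta_0)-\ell(\theta_0)$ is equal to
\begin{equation}\label{eq:L}
L(r):=\log\det R_r-\tfrac12|R_r\xi+f_r|^2+\tfrac12|\xi|^2 .
\end{equation}
The Fisher information and the Hellinger affinity associated with \eqref{eq:L} are
\[
\cI(r):=\E\big[L'(r)^2e^{L(r)}\big],\qquad \cH(r):=\E\, e^{L(r)/2}.
\]
In our model $\cI(r)=J(r\theta_0)/r^2$. We first state a general result on likelihoods of the form \eqref{eq:L}, which is proved in Appendix~\ref{app:Gauss}.

\begin{proposition}\label{prop:general}
Let $\kappa\ge2$, $K\ge1$, and let $\cD\subset(0,\infty)$ be an interval containing $[1-1/\kappa,1+1/\kappa]$. For $r\in\cD$, let $R_r$ be any lower triangular matrices with positive diagonal and $f_r$ any vectors, smooth in $r$, with $R_1=\Id$ and $f_1=0$. Define $L$ by \eqref{eq:L}, put $J=\cI(1)$, and assume that
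\begin{itemize}
\item[\rm(C1)] $\|R_r^{(j)}\|\le K$ and $\|R_r^{(j)}\|_2+|f_r^{(j)}|\le K\kappa^{j-1}\sqrt J$, for $|r-1|\le1/\kappa$ and $j=1,2,3$;
\item[\rm(C2)] $-\log\cH(r)\ge K^{-1}J\,(|r-1|\wedge\kappa^{-1})^2$, for $r\in\cD$;
\item[\rm(C3)] $\int_\cD\cI(r)^{1/2}\cH(r)^{1/4}\dif r\le Ke^\kappa\sqrt J$.
\end{itemize}
Suppose that $L$ extends continuously to the closure of $\cD$, and let $\wh r$ be a measurable maximizer there. There is $C\ge1$, depending only on $K$, such that for $J\ge C\kappa^3$,
\begin{equation}\label{eq:general}
d_K\big(\sqrt J(\wh r-1)\big)\le\frac{C\kappa}{\sqrt J},\qquad
\big|\bP(\wh r\le1)-\bP(L'(1)\le0)\big|\le\frac{C\kappa^2}{J}.
\end{equation}
Along any sequence of such models with $K$ fixed and $\kappa^3/J\to0$, the variable $Z:=L'(1)/\sqrt J$ converges in law to $\cN(0,1)$, and for every bounded sequence $h$,
\begin{equation}\label{eq:LAN}
L(1+h/\sqrt J)=hZ-h^2/2+o_\bP(1),\qquad \sqrt J(\wh r-1)=Z+o_\bP(1).
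\end{equation}
\end{proposition}

The next three lemmas concern the model \eqref{eq:R}. Their proofs are in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:mono}
For $0<s\le r$ and all $\xi\in\bR^n$, we have $|R_s\xi|\le|R_r\xi|\le(r/s)|R_s\xi|$. In particular, $\|R_r\|\le1\vee r$.
\end{lemma}

\begin{lemma}\label{lem:der}
Let $\Gamma\ge2$ and $r\in[1/\Gamma,\Gamma]$. With $C$ depending only on $\Gamma$, we have for $j=1,2,3$,
\begin{equation}\label{eq:alpha}
|\partial_r^j\log\alpha_r|\le C(z\wedge1),\qquad \big|\partial_r^j(\log\alpha_r-\tfrac12\log r)\big|\le Ce^{-z/\Gamma},
\end{equation}
and for $j=0,1,2,3$,
\begin{gather}
|b_r^{(j)}|\le Cz(1+z)^{(j-1)^+}e^{-(r\wedge1)z}/\sqrt v,\label{eq:b}\\
\|\diag(b_r^{(j)})S\|\le C,\qquad
\|\diag(b_r^{(j)})S\|_2^2\le C\sum_{k,i}(z\wedge1)\,e^{-z/\Gamma}(a_kt_i\wedge1).\label{eq:bS}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:key}
If $J\ge\kappa^2$, then \eqref{eq:R} satisfies {\rm(C1)--(C3)} on $\cD=(0,\infty)$ with an absolute constant $K$.
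\end{lemma}

We can now prove the main result.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for all $N,M\ge1$, every time grid, every $U_0$ and all values of $d,\beta,\gamma,\sigma,\theta_0$,
\begin{equation}\label{eq:main}
d_K\big(\sqrt J\,(\wh\theta/\theta_0-1)\big)\le C\Big(\frac{\kappa}{\sqrt J}+\frac{\kappa^3}{J}\Big).
\end{equation}
If $U_0=0$, the left hand side is at most $C/\sqrt J$, and this order is exact: for every $\eta>0$ there are $c_\eta,J_\eta>0$ such that
\begin{equation}\label{eq:lower}
\tfrac12-\bP(\wh\theta\le\theta_0)\ge c_\eta/\sqrt J\qquad\text{whenever }\ \theta_0\mu_1T\ge\eta\ \text{ and }\ J\ge J_\eta .
\end{equation}
\end{theorem}

\begin{proof}
If $J/\kappa^3$ exceeds a sufficiently large absolute constant, then \eqref{eq:main} follows from Lemma~\ref{lem:key} and Proposition~\ref{prop:general}, with $\wh r=\wh\theta/\theta_0$. Otherwise it holds because $d_K\le1$. For $U_0=0$ we have $\kappa=2$, which gives the bound $C/\sqrt J$.

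We turn to \eqref{eq:lower}. Since $f_r=0$, we have $-L'(1)=\frac12(\xi^\top A\xi-\tr A)$, where $A:=R_1'+R_1'^{\top}$ is the derivative of $R_r^\top R_r$ at $r=1$. By Lemma~\ref{lem:mono}, the eigenvalues $e_l$ of $A$ lie in $[0,2]$. Moreover, $\sum_le_l^2=2J$, and by Lemma~\ref{lem:J}(c),
\[
\sum_le_l=\sum_{k,i}(1-B(z))\le C_\eta J .
\]
The Cauchy--Schwarz inequality gives $\sum_le_l^3\ge4J^2/\sum_le_l\ge c_\eta J$. The characteristic function of $-L'(1)$ is $\varrho(u)e^{-\mathrm i\psi(u)}$, where
\[
\varrho(u)=\prod_l(1+e_l^2u^2)^{-1/4},\qquad \psi(u)=\frac12\sum_l\big(e_lu-\arctan(e_lu)\big).
\]
By concavity of the logarithm, $e^{-Ju^2/2}\le\varrho(u)\le(1+4u^2)^{-J/8}$. Also, $0\le\psi(u)\le Ju^3$ for $u\ge0$, and $\psi(u)\ge c_\eta Ju^3$ for $0\le u\le1/2$. The inversion formula of \cite{GP} and the inequality $\sin\psi\ge\psi-\psi^3$ now yield, for large $J$,
\begin{align*}
\frac12-\bP(L'(1)\le0)&=\frac1\pi\int_0^\infty\varrho(u)\sin\psi(u)\,\frac{\mathrm du}{u}\\
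&\ge c_\eta J\int_0^{1/2}u^2e^{-Ju^2/2}\dif u-J^3\int_0^\infty u^8(1+4u^2)^{-J/8}\dif u
\ \ge\ \frac{c_\eta}{\sqrt J}-\frac{C}{J^{3/2}} .
\end{align*}
Together with the second inequality in \eqref{eq:general}, this proves \eqref{eq:lower}.
\end{proof}

In the remaining theorems we fix the equation \eqref{eq:SPDE} and a number $T_0>0$, and we consider sequences of sampling schemes with $T\ge T_0$. Constants may now depend on the equation and on $T_0$. Put
\[
J^c:=\frac T2\sum_{k\le N}a_k\asymp TN^{1+p},\qquad \jmath(y):=\frac12\big[(1-B(y))^2+yB(y)\big],\qquad \jmath(\infty):=\frac12 .
\]
For $U_0=0$, the asymptotic variance of the continuous time MLE is $\theta_0^2/J^c$; see \cite[Section~3]{CDK}.

\begin{theorem}\label{th:eff}
\begin{enumerate}[(a)]
\item Let $U_0$ and the grids be arbitrary. If $J\to\infty$, and in particular if $N\to\infty$, then $\sqrt J(\wh\theta/\theta_0-1)$ converges in law to $\cN(0,1)$, with Kolmogorov error $O(\log J/\sqrt J)$. Moreover, $\wh\theta$ is efficient in the following sense. Let $\varphi\ge0$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. Then all estimators $\bar\theta$ satisfy
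\begin{equation}\label{eq:LAM}
\lim_{h\to\infty}\liminf\sup_{|\theta/\theta_0-1|\le h/\sqrt J}\E_\theta\,\varphi\Big(\sqrt J\,\frac{\bar\theta-\theta}{\theta_0}\Big)\ge\int\varphi\dif\Phi,
\end{equation}
with equality for $\bar\theta=\wh\theta$.
\item If $J\not\to\infty$, then no estimator is consistent at both $\theta_0$ and $2\theta_0$.
\item Let $U_0=0$ and $t_i=iT/M$. Then $J\asymp NM\wedge TN^{1+p}$. If $N\to\infty$ and $a_NT/M\to\zeta\in[0,\infty]$, then
\[
J\simeq J^c\quad\text{if }\zeta=0,\qquad\qquad J\simeq NM\int_0^1\jmath(\zeta x^p)\dif x\quad\text{if }\zeta>0 .
\]
Furthermore, as $N\to\infty$, we have $J/J^c\to1$ if and only if $TN^p/M\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Lemma~\ref{lem:J}(c) gives $J\ge cN$, while $\cE$ grows at most polynomially in $N$. Hence $\kappa=O(\log J)$, and the first claim follows from \eqref{eq:main}. The first relation in \eqref{eq:LAN} is local asymptotic normality, so \eqref{eq:LAM} is H\'ajek's minimax theorem \cite[Section~II.12]{IH}. By \eqref{eq:LAN} and Le Cam's third lemma \cite[Example~6.7]{vdV}, $\sqrt J(\wh\theta-\theta)/\theta_0$ tends in law to $\cN(0,1)$ under $\theta=\theta_0(1+h/\sqrt J)$, for every convergent sequence $h$. A subsequence argument gives equality in \eqref{eq:LAM}.

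(b) By \eqref{eq:alpha} and \eqref{eq:b}, $0\le\alpha_2-1\le C(z\wedge1)$ and $|b_2|\le Cb_1'$, where $b_1'=ze^{-z}/\sqrt v$. Since
\begin{equation}\label{eq:Jb}
J=\sum_{k,i}\Big[\tfrac12(1-B(z))^2+(b_1')^2\,\E X_{k,i-1}^2\Big],
\end{equation}
we get $\|R_2-\Id\|_2^2+|f_2|^2\le CJ$. Formula \eqref{eq:m} below gives $\E L(2)\ge-CJ$, and so $\cH(2)\ge e^{-CJ}$ by Jensen's inequality. Along a subsequence on which $J$ is bounded, $\bP_{\theta_0}$ and $\bP_{2\theta_0}$ therefore admit no consistent test.

(c) By Lemma~\ref{lem:J}(c), $J\asymp M\sum_{k\le N}(k^pT/M\wedge1)\asymp NM\wedge TN^{1+p}$. Write $z_k=a_kT/M$. By \eqref{eq:gB}, $\sum_iz_kB(z_k)e^{-2a_kt_{i-1}}\le1/2$, so that
\[
J=M\sum_{k\le N}\jmath(z_k)+O(N).
\]
If $\zeta=0$, we use $N=o(J^c)$ and $\jmath(y)\simeq y/2$ as $y\to0$. If $0<\zeta<\infty$, then $M\to\infty$ and $z_{\lceil Nx\rceil}\to\zeta x^p$ for $x\in(0,1]$, and dominated convergence applies. If $\zeta=\infty$, it applies directly in \eqref{eq:J}, where each pair $(k,i)$ contributes between $\frac12(1-B(z_k))^2$ and $\jmath(z_k)$.

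Finally, \eqref{eq:gB} gives $0<1-B(y)<y$, whence $\jmath(y)<y/2$ for $y>0$. Since $J^c=M\sum_kz_k/2$, the limit of $J/J^c$ is less than one when $\zeta>0$. Passing to subsequences proves the last claim.
\end{proof}

\begin{remark}
The logarithm in part (a) disappears if $\cE=O(N)$. By the law of large numbers, this holds for almost every initial value drawn from the invariant law of \eqref{eq:SPDE}.
\end{remark}

\subsection{The case of unknown volatility}\label{sec:sigma}
The discretized MLE of \cite{CDK} does not involve $\sigma$, so it is natural to ask what can be achieved without knowing $\sigma$. In this subsection $U_0=0$, $M\ge2$, and the grid is uniform with step $\Delta t=T/M\le\Delta_0$ for a fixed $\Delta_0$. Let $\sigma_0$ be the true volatility, and let $\Theta\subset(0,\infty)$ be a compact interval with $\theta_0$ in its interior. Constants may also depend on $\Delta_0$ and $\Theta$.

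After maximizing the likelihood over $\sigma>0$, we see that the joint MLE $\wh\theta^*$ of $\theta$ minimizes over $\Theta$ the function
\begin{equation}\label{eq:profile}
\Big(\prod_{k\le N}g(y_k)\Big)^{-1/N}\sum_{k,i}g(y_k)\lambda_k^{2\gamma}\big(u_k(t_i)-e^{-y_k}u_k(t_{i-1})\big)^2,\qquad y_k:=\theta\mu_k\Delta t .
\end{equation}
With $\bar B:=N^{-1}\sum_kB(y_k)$, put
\[
J^*(\theta):=\frac12\sum_{k,i}\Big[(B(y_k)-\bar B)^2+y_kB(y_k)\big(1-e^{-2\theta\mu_kt_{i-1}}\big)\Big],\qquad
\Pi:=T\big(N\wedge(M/T)^{1/p}\big)^{1+p},
\]
and $J^*:=J^*(\theta_0)$.

\begin{theorem}\label{th:sigma}
We have $J^*\asymp\Pi$ and
\[
d_K\big(\sqrt{J^*}(\wh\theta^*/\theta_0-1)\big)\le C/\sqrt\Pi .
\]
If $\Pi\to\infty$, then \eqref{eq:LAM} holds with $J^*$ in place of $J$ and with the supremum extended over $|\sigma/\sigma_0-1|\le h/\sqrt{J^*}$, and $\wh\theta^*$ attains equality. If $\Pi\not\to\infty$, then no estimator of $\theta$ is consistent at all $(\theta,\sigma)\in\Theta\times(0,\infty)$.
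\end{theorem}

\begin{proof}
We first show that, for every fixed $q>0$ and uniformly in $\theta\in\Theta$,
\begin{equation}\label{eq:Pi}
M\sum_k(y_k\wedge1)e^{-qy_k}\asymp\Pi,\qquad M\min\Big\{\sum_k(y_k\wedge1)^2,\ \sum_ke^{-qy_k}\Big\}\le C\Pi .
\end{equation}
Put $k_0:=(\Delta t)^{-1/p}\ge c$, so that $y_k\asymp(k/k_0)^p$. If $N\le k_0$, then all $y_k$ are bounded and $M\sum_ky_k\asymp\Pi$. If $N>k_0$, then $\Pi=Mk_0$ and $\sum_ke^{-qy_k}\le Ck_0$, while the terms with $k\le\lceil k_0\rceil$ contribute at least $ck_0$ to the first sum. This proves \eqref{eq:Pi}.

Since $M\ge2$ and $T\ge T_0$, at least $M/3$ indices $i$ satisfy $t_{i-1}\ge T_0/3$. Therefore
\begin{equation}\label{eq:third}
\sum_i\big(1-e^{-2\theta\mu_kt_{i-1}}\big)\asymp M .
\end{equation}
Also, $\sum_k(B(y_k)-\bar B)^2$ is bounded both by $\sum_k(1-B(y_k))^2$ and by $\sum_kB(y_k)^2$. Hence $J^*(\theta)\asymp\Pi$ uniformly on $\Theta$.

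Define $\xi$ and $R_r$ as before, using $\sigma_0$, and set
\[
\varsigma_r:=(\det R_r)^{-1/n},\qquad R_r^*:=\varsigma_rR_r,\qquad r\in\cD:=\Theta/\theta_0\subset[1/\Gamma,\Gamma].
\]
Then $\det R_r^*=1$, and \eqref{eq:profile} is a constant multiple of $|R^*_r\xi|^2$. So $\wh\theta^*/\theta_0$ maximizes the function $L^*$ given by \eqref{eq:L} with $R_r^*$ and $f_r=0$. This function is the log-likelihood ratio along the curve $(\theta,\sigma)=(r\theta_0,\sigma_0/\varsigma_r)$. The matrix $(R^*)'_1$ has diagonal entries $(\bar B-B(z))/2$ and the same off-diagonal entries as $R_1'$. Hence the corresponding Fisher information satisfies $\cI^*(1)=J^*$. The curve is a level set of $\sigma^2\prod_kg(y_k)^{-1/N}$, so it is the same whichever of its points is taken as the base point. It follows that $\cI^*(r)=J^*(r\theta_0)/r^2\le C\Pi$, which gives (C3).

Fix a constant $\kappa\ge2$ with $[1-1/\kappa,1+1/\kappa]\subset\cD$. The array $\partial_r^j\log(\varsigma_r\alpha_r)$ is obtained from either array in \eqref{eq:alpha} by subtracting its average. Its entries are thus bounded, and by \eqref{eq:Pi} the sum of their squares is at most $C\Pi$. The function $\varsigma_r$ and its first three derivatives are bounded, and $\varsigma_r\ge c$. Together with \eqref{eq:bS} and \eqref{eq:Pi}, this gives (C1).

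Finally, $\|R_r^*\|\le C$ and $|b_r|\ge c|r-1|ze^{-\Gamma z}/\sqrt v$. Lemma~\ref{lem:Hell}, \eqref{eq:Pi} and \eqref{eq:third} show that the affinity along the curve satisfies
\[
-\log\cH^*(r)\ge c\|\diag(b_r)S\|_2^2\ge c(r-1)^2\sum_{k,i}z^2e^{-2\Gamma z}\,\frac{1-e^{-2a_kt_{i-1}}}{1-e^{-2z}}\ge c(r-1)^2\Pi,
\]
which is (C2). Proposition~\ref{prop:general} now yields the bound on $d_K$, which is trivial when $\Pi$ is bounded.

On the curve we have $|\sigma/\sigma_0-1|\le|r-1|$, and the law of $\wh\theta^*$ does not depend on $\sigma$. So efficiency follows from \eqref{eq:LAN} as in Theorem~\ref{th:eff}(a). For a fixed $r\ne1$ close to $1$, (C1) and \eqref{eq:m} give $\E L^*(r)\ge-C\Pi$. The last claim follows as in Theorem~\ref{th:eff}(b).
\end{proof}

For $d=\beta=1$ and fixed $T$ we get $\Pi\asymp N^3\wedge M^{3/2}$. This agrees with the rate found in \cite{HT} for observations at $N$ points of the physical domain.

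\section{Sharp conditions for the discretized MLE}\label{sec:Euler}
Let $U_0=0$, $M\ge2$, $T\ge T_0$ and $t_i=i\Delta t$. In our notation, the estimator of \cite{CDK} is
\[
\wt\theta:=-\frac{\sum_{k,i}\mu_kX_{k,i-1}(X_{k,i}-X_{k,i-1})}{\Delta t\sum_{k,i}\mu_k^2X_{k,i-1}^2}.
\]
In view of Theorem~\ref{th:eff}(b), we only consider schemes with $J\asymp NM\wedge TN^{1+p}\to\infty$. The normalized bias of $\wt\theta$ is measured by
\[
\omega:=\sqrt{J^c}\;\frac{\Delta t\sum_ka_k^2}{2\sum_ka_k}\asymp\frac{T^{3/2}N^{(3p+1)/2}}{M}.
\]
For $N,M,T\to\infty$, sufficiency of the two conditions below is due to \cite{DS}. We add their necessity and the limit for $\omega\not\to0$.

\begin{theorem}\label{th:Euler}
Assume that $J\to\infty$.
\begin{enumerate}[(a)]
\item $\wt\theta\to\theta_0$ in probability if and only if $TN^p/M\to0$.
\item If $\omega\to\omega_\infty<\infty$, then $\sqrt{J^c}(\wt\theta/\theta_0-1)$ converges in law to $\cN(-\omega_\infty,1)$. If $\omega\to\infty$, it tends to $-\infty$ in probability. In particular, it converges in law to $\cN(0,1)$ if and only if $T^3N^{3p+1}/M^2\to0$.
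\end{enumerate}
\end{theorem}

\begin{proof}
Here $z=z_k$ and $v=v_k$ do not depend on $i$. Let $\chi(z):=1-(1-e^{-z})/z\asymp z\wedge1$, and put
\[
W_k:=a_k^2\Delta t\sum_iX_{k,i-1}^2,\quad W:=\sum_kW_k,\quad V:=\sum_k\chi(z_k)W_k,\quad Q:=\sum_{k,i}a_k\sqrt{v_k}\,X_{k,i-1}\xi_{k,i}.
\]
Substituting $X_{k,i}=e^{-z_k}X_{k,i-1}+\sqrt{v_k}\,\xi_{k,i}$ gives $\wt\theta/\theta_0-1=-(V+Q)/W$.

By \eqref{eq:third},
\begin{equation}\label{eq:EW}
\E W_k=\frac{z_k}2\sum_i\big(1-e^{-2a_kt_{i-1}}\big)\asymp a_kT,\qquad\text{and}\qquad \E W_k=\frac{a_kT}2+O(1+z_k).
\end{equation}
Since $0\le\E X_{k,i}X_{k,j}\le e^{-z_k|i-j|}/(2a_k)$, Wick's formula gives
\[
\Var W_k\le\tfrac12Mz_k^2\coth z_k\le C\big(a_kT+(a_kT)^2/M\big).
\]
The $W_k$ are independent, $\chi(z_k)\le C\chi(z_N)$ for all $k\le N$, and $\chi(z_k)\ge c\chi(z_N)$ for $k\ge N/2$. Hence $\E W\asymp J^c$ and $\E V\asymp(z_N\wedge1)J^c$, and the variances of $W/\E W$ and $V/\E V$ are at most $C/J^c+C/(NM)\to0$. Also, $\E Q^2=\sum_k\E W_k/g(z_k)\le\E W$. We conclude that
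\begin{equation}\label{eq:split}
\frac{\wt\theta}{\theta_0}-1=-\frac{\E V}{\E W}\,(1+o_\bP(1))-\frac QW,\qquad \frac{\E V}{\E W}\asymp z_N\wedge1,\qquad \frac QW=O_\bP\Big(\frac1{\sqrt{J^c}}\Big).
\end{equation}
As $z_N\asymp TN^p/M$ and $J^c\to\infty$, this proves (a). As $\omega\asymp\sqrt{J^c}z_N$, it also settles the case $\omega\to\infty$.

Suppose that $\omega\to\omega_\infty<\infty$. Then $z_N\to0$. Also $a_NT\to\infty$, because $J^c\to\infty$ and $T\ge T_0$. From \eqref{eq:EW} and $\chi(z)\simeq z/2$ we get
\[
\E Q^2\simeq\E W\simeq J^c,\qquad \sqrt{J^c}\,\E V/\E W\simeq\omega .
\]
Finally, $Q=\xi^\top\diag(a_k\sqrt{v_k})S\xi$, and $a_k\sqrt{v_k}=b_1'e^{z_k}/g(z_k)\le Cb_1'$. By \eqref{eq:bS}, the matrix of this quadratic form has bounded norm. Lemma~\ref{lem:quad} shows that $Q/\sqrt{J^c}$ tends in law to $\cN(0,1)$, and \eqref{eq:split} gives the stated limit. The equivalence in (b) follows by passing to subsequences.
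\end{proof}

\begin{remark}\label{rem:CDK}
In the arXiv version of \cite{CDK}, Theorem~4.4 states consistency when $T^2N^{2p-1}/M^2\to0$, and Theorem~4.5 states asymptotic normality when $T^3N^{3p}/M^2\to0$ or $TN^p/M\to0$. These conditions are too weak. Take $d=\beta=T=1$. For $M=N^2$ the first one holds, but $\wt\theta$ is inconsistent. For $M=\lceil N^{13/4}\rceil$ all three hold, but $\omega\to\infty$.

The missing factor $N$ can be traced to \cite[Lemma~4.2]{CDK}. The remainder denoted there by $V_{N,M,T}$ is not centered: its mean is $-\sigma^2\theta_0^{-2}\E V$, which has order $T^2N^{2p+1}/M$ when $z_N\le1$. Its second moment is therefore larger than the stated bound by a factor of order at least $N$.
\end{remark}

\appendix
\section{Proofs of the technical lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
(a) For $y\ge1$, the summand in $J^0$ has order one. For $y\le1$, it has order $y^2+y(\theta\mu_kt_{i-1}\wedge1)\asymp y(\theta\mu_kt_i\wedge1)$.

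(b) Apply the last identity in \eqref{eq:gB}. The factor $y^2/\sinh^2y$ is at most one, and it is bounded below for $y\le1$. The remaining sum over $i$ telescopes.

(c) We may assume that $\eta\le1$. For each $k$ we have $\sum_i(y\wedge1)\ge\theta\mu_kT\wedge1\ge\eta$. The indices with $\theta\mu_kt_i<\eta/2$ contribute at most $\eta/2$ to this sum. So the other indices contribute at least half of it, and (a) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Comparing coefficients gives the following identity, familiar from Mehler's formula:
\[
g(y)(x'-e^{-y}x)^2=\tfrac y2\coth(\tfrac y2)\,(x'-x)^2+\tfrac y2\tanh(\tfrac y2)\,(x'+x)^2+y(x'^2-x^2).
\]
Take $y=rz$, $x=Y_{k,i-1}$ and $x'=Y_{k,i}$, divide by $\Delta_i$, and sum. The last terms telescope and $Y_{k,0}=0$, so
\[
|R_r\xi|^2=\sum_k\frac{ra_k}2\Big\{2Y_{k,M}^2+\sum_i\Big[\coth(\tfrac{rz}2)(Y_{k,i}-Y_{k,i-1})^2+\tanh(\tfrac{rz}2)(Y_{k,i}+Y_{k,i-1})^2\Big]\Big\}.
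\]
Each of the functions $r$, $r\coth(rz/2)$ and $r\tanh(rz/2)$ is nondecreasing in $r$, and becomes nonincreasing after division by $r^2$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:der}]
We have $\partial_r\log\alpha_r=(1-B(rz))/(2r)$. Moreover, $B(y)\le e^{-y}$ and $|y^lB^{(l)}(y)|\le C(y\wedge1)e^{-y}$ for $l=1,2$. This gives \eqref{eq:alpha}. Then \eqref{eq:b} follows from Leibniz' rule and $|e^{-z}-e^{-rz}|\le|r-1|ze^{-(r\wedge1)z}$.

Let $r_0:=1/(2\Gamma)$. Then $|b_{r_0}|\ge c(z\wedge1)e^{-r_0z}/\sqrt v$, so \eqref{eq:b} implies $|b_r^{(j)}|\le C|b_{r_0}|$ for every $(k,i)$. By Lemma~\ref{lem:mono},
\[
\|\diag(b_r^{(j)})S\|\le C\|\diag(b_{r_0})S\|=C\|R_{r_0}-\diag(\alpha_{r_0})\|\le2C .
\]
Finally, $\|\diag(b_r^{(j)})S\|_2^2=\sum_{k,i}(b_r^{(j)})^2\,\E Y_{k,i-1}^2$, and
\[
\frac{\E Y_{k,i-1}^2}{v}=\frac{1-e^{-2a_kt_{i-1}}}{1-e^{-2z}}\le C\,\frac{a_kt_i\wedge1}{z\wedge1}.
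\]
Since $v\,(b_r^{(j)})^2\le C(z\wedge1)^2e^{-z/\Gamma}$ by \eqref{eq:b}, the second bound in \eqref{eq:bS} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
All constants in this proof are absolute. Write $\Lambda(r):=-\log\cH(r)$, and note that $\cE\le e^\kappa J$.

\smallskip\noindent\emph{Step 1: condition (C1).}
Let $|r-1|\le1/\kappa\le1/2$. The bounds on $R_r^{(j)}$ follow from Lemma~\ref{lem:der} with $\Gamma=2$, Lemma~\ref{lem:J}(a) and $z\le a_kt_i$.

For $f_r^{(j)}$ we split the indices into two groups. If $z\le2\kappa$, then \eqref{eq:b} gives $|b_r^{(j)}|\le C\kappa^{j-1}b_1'$. Since $|f_1'|^2=J^1(\theta_0)\le J$, these indices contribute at most $C\kappa^{2j-2}J$ to $|f_r^{(j)}|^2$. If $z>2\kappa$, then
\[
(b_r^{(j)})^2\le Ca_kz^6e^{-z}\le Ca_ke^{-\kappa}.
\]
For fixed $k$, the sum of $e^{-2a_kt_{i-1}}$ over such $i$ is at most $\sum_{l\ge0}e^{-8l}\le2$. These indices therefore contribute at most $Ce^{-\kappa}\cE\le CJ$.

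\smallskip\noindent\emph{Step 2: an approximate monotonicity.}
We claim that
\begin{equation}\label{eq:quasi}
\Lambda(r)\ge\Lambda(s)/2,\qquad 1\le s\le r .
\end{equation}
By Lemma~\ref{lem:mono} and the min-max principle, for $r\ge1$ the ordered singular values of $R_r$ are at least one and are nondecreasing in $r$. So the product in \eqref{eq:Hell} is nonincreasing in $r$, and $\frac14f_r^\top(\Id+R_rR_r^\top)^{-1}f_r$ lies between $\Psi(r)/8$ and $\Psi(r)/4$, where $\Psi(r):=|R_r^{-1}f_r|^2$. It suffices to show that $\Psi$ is nondecreasing on $[1,\infty)$.

The vector $-R_r^{-1}f_r$ is the mean of $\xi$ under $\bP_{r\theta_0}$, so its entries are $x_k(e^{-ra_kt_i}-e^{-z}e^{-ra_kt_{i-1}})/\sqrt v$. Fix $k$, and put $\tau_i:=e^{2a_kt_i}$ and $\phi_r(\tau):=1-\tau^{-(r-1)/2}$. The $k$-th mode contributes to $\Psi(r)$ the amount
\[
2a_kx_k^2\sum_iq_i^2(\tau_i-\tau_{i-1}),\qquad q_i:=\frac{\phi_r(\tau_i)-\phi_r(\tau_{i-1})}{\tau_i-\tau_{i-1}} .
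\]
As $\phi_r$ is nondecreasing and concave, $q_1\ge\dots\ge q_M\ge q_{M+1}:=0$. Also, $\phi_r(\tau_0)=0$ and $\partial_r\phi_r(\tau_i)\ge0$. Summation by parts gives
\[
\partial_r\sum_iq_i^2(\tau_i-\tau_{i-1})=2\sum_i(q_i-q_{i+1})\,\partial_r\phi_r(\tau_i)\ge0,
\]
which proves \eqref{eq:quasi}.

\smallskip\noindent\emph{Step 3: condition (C2).}
By Lemmas~\ref{lem:mono} and~\ref{lem:Hell}, for $r\le2$,
\begin{equation}\label{eq:D}
\Lambda(r)\ge cD(r),\qquad D(r):=\|R_r-\Id\|_2^2+|f_r|^2=\sum_{k,i}\big[(\alpha_r-1)^2+b_r^2\,\E X_{k,i-1}^2\big].
\end{equation}
The function $\alpha_r$ increases in $r$, and
\[
\Delta_ib_r^2=g(rz)(e^{-z}-e^{-rz})^2=B(rz)(1-e^{-(1-r)z})^2 .
\]
Hence $D$ is nondecreasing on $[1,\infty)$ and nonincreasing on $(0,1]$. By \eqref{eq:Jb}, $\|R_1'\|_2^2+|f_1'|^2\ge J/2$. Taylor's formula and (C1) then give
\[
\sqrt{D(r)}\ge|r-1|\sqrt{J/2}-C\kappa\sqrt J\,(r-1)^2,\qquad |r-1|\le1/\kappa .
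\]
By monotonicity, $D(r)\ge cJ(|r-1|\wedge\kappa^{-1})^2$ for all $r$. This proves (C2) for $r\le2$, and \eqref{eq:quasi} extends it to $r>2$.

\smallskip\noindent\emph{Step 4: condition (C3) on $(0,2]$.}
Write $J_r:=J(r\theta_0)=J_r^0+J_r^1$ and $z_*:=\max_{k,i}z$. We have to bound $\int J_r^{1/2}\cH(r)^{1/4}\dif r/r$. Let $r\le1$. By Lemma~\ref{lem:J}(a), Lemma~\ref{lem:Hell} and \eqref{eq:gB},
\[
J_r^0\le CJ\min\{1,r(1+z_*)\},\qquad \cH(r)^4\le16\,\frac{g(rz_*)}{g(z_*)}\le32\,\frac{1+rz_*}{1+z_*}.
\]
Considering the two cases in the minimum, we get $J_r^0\cH(r)^4\le CJr$. Since also $J_r^0\le CJ$, it follows that $J_r^0\cH(r)^{1/2}\le CJr^{1/8}$. By Lemma~\ref{lem:J}(b), $J_r^1\le r\cE/2$. For $1\le r\le2$, Lemma~\ref{lem:J} gives $J_r\le C(J+\cE)$. Thus
\[
J_r^{1/2}\cH(r)^{1/4}\le C\sqrt{J+\cE}\;r^{1/16},\qquad 0<r\le2,
\]
and the integral over $(0,2]$ is at most $Ce^\kappa\sqrt J$.

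\smallskip\noindent\emph{Step 5: condition (C3) on $[2,\infty)$.}
We have $1-\alpha_{1/2}\ge c(z\wedge1)$ and
\[
\Delta_ib_{1/2}^2=B(z/2)(1-e^{-z/2})^2\ge cz^2B(z)=c\Delta_i(b_1')^2 .
\]
By \eqref{eq:Jb}, $D(1/2)\ge cJ$, and so \eqref{eq:D} gives $\Lambda(s)\ge cJ$ for all $s\le1/2$. This argument does not use the assumption $J\ge\kappa^2$, and it is valid for every base point in place of $\theta_0$. The Hellinger affinity is symmetric, so the base point $r\theta_0$ and $s=1/r$ give
\begin{equation}\label{eq:swap}
\Lambda(r)\ge cJ_r,\qquad r\ge2 .
\end{equation}

Let $r_*:=2\vee z_*^{-1}$. We claim that $\Lambda(r)\ge c(r\wedge r_*)$ for $r\ge2$. If $r_*=2$, this follows from (C2) and $J\ge\kappa^2$. If $r_*>2$ and $2\le r\le r_*$, then $rz\le1$ for all $(k,i)$, and Lemma~\ref{lem:J}(a),(b) give $J_r\ge crJ\ge cr$. The claim then follows from \eqref{eq:swap} for $r\le r_*$, and from \eqref{eq:quasi} for $r>r_*$.

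On the other hand, Lemma~\ref{lem:Hell} gives $\cH(r)^4\le16g(z_*)/g(rz_*)\le32r_*/r$. Therefore
\[
\log r=\log(r\wedge r_*)+\log^+(r/r_*)\le C(1+\Lambda(r)),\qquad r\ge2 .
\]
Combining this with \eqref{eq:swap}, we obtain
\[
J_r^{1/2}\cH(r)^{1/4}\le C\Lambda(r)^{1/2}e^{-\Lambda(r)/4}\le Ce^{-\Lambda(r)/8}\le Cr^{-c}.
\]
So the integral over $[2,\infty)$ is bounded by an absolute constant. Since $J\ge1$, (C3) is proved.
\end{proof}

\section{Elements of Gaussian likelihood theory}\label{app:Gauss}
Throughout this appendix $\xi$ is a standard normal vector in $\bR^n$. We begin with a standard consequence of the Malliavin--Stein method.

\begin{lemma}\label{lem:quad}
Let $F=\xi^\top A\xi-\tr A+b^\top\xi$, with $A$ symmetric and $s^2:=\Var F=2\|A\|_2^2+|b|^2>0$. Then $d_K(F/s)\le3\|A\|/s$.
\end{lemma}

\begin{proof}
By \cite[Theorem~5.1.3]{NP}, a centered $F\in\mathbb D^{1,2}$ that has a density and variance $s^2$ satisfies $d_K(F/s)\le s^{-2}\E|s^2-\langle\mathsf DF,-\mathsf D\mathsf L^{-1}F\rangle|$. Here $\mathsf D$ is the Malliavin derivative and $\mathsf L$ is the Ornstein--Uhlenbeck generator. In our case the inner product equals $\langle2A\xi+b,A\xi+b\rangle$. It has mean $s^2$ and variance $8\|A^2\|_2^2+9|Ab|^2\le9\|A\|^2s^2$.
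\end{proof}

\begin{lemma}\label{lem:Hell}
Let $R$ be lower triangular, with positive diagonal entries $\alpha_l$ and singular values $s_l$, and let $f\in\bR^n$. Let $\cH=\E e^{L/2}$, where $L$ is given by \eqref{eq:L}. Then
\begin{equation}\label{eq:Hell}
\cH=\prod_l\Big(\frac{2s_l}{1+s_l^2}\Big)^{1/2}\exp\Big(-\frac14f^\top(\Id+RR^\top)^{-1}f\Big).
\end{equation}
Moreover, $\cH^4\le16\min\{\alpha_l^2,\alpha_l^{-2}\}$ for every $l$. If $\|R\|\le K$, then $-\log\cH\ge c\,(\|R-\Id\|_2^2+|f|^2)$, with $c>0$ depending only on $K$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:Hell} is a Gaussian integral, because $\min_x(|x|^2+|Rx+f|^2)=f^\top(\Id+RR^\top)^{-1}f$. Put $R_\pm:=(\Id\pm R)/2$, so that $(\Id+R^\top R)/2=R_+^\top R_++R_-^\top R_-$. Since $R$ and $R_+$ are triangular, the square of the product in \eqref{eq:Hell} equals
\[
\frac{\det R}{\det(R_+^\top R_++R_-^\top R_-)}=\prod_l\frac{4\alpha_l}{(1+\alpha_l)^2}\cdot\det\big(\Id+R_-(R_+^\top R_+)^{-1}R_-^\top\big)^{-1}.
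\]
The $l$-th factor on the right is at most $\min\{1,4\alpha_l,4/\alpha_l\}$, and the last factor is at most one. This gives the bound on $\cH^4$.

If $\|R\|\le K$, then $\|R_\pm\|\le K_1:=(1+K)/2$. Using $\log(1+x)\ge x/2$ on $[0,1]$, we get
\[
\log\det\big(\Id+R_-(R_+^\top R_+)^{-1}R_-^\top\big)\ge\log\det\big(\Id+K_1^{-2}R_-R_-^\top\big)\ge\frac{\|R_-\|_2^2}{2K_1^2}.
\]
Also, $f^\top(\Id+RR^\top)^{-1}f\ge|f|^2/(1+K^2)$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Constants depend only on $K$. Let $\delta:=c_1/\kappa$ and $\cW:=[1-\delta,1+\delta]$, where the small constant $c_1\le1/(2K)$ is chosen in Steps 1 and 3.

\smallskip\noindent\emph{Step 1: concavity on $\cW$.}
By (C1), on $\cW$ we have $\|R_r-\Id\|\le1/2$ and $\|R_r-\Id\|_2+|f_r|\le K\sqrt J/\kappa$. In particular, the diagonal entries $\alpha_l(r)$ of $R_r$ lie in $[1/2,3/2]$. For all $r\in\cD$,
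\begin{equation}\label{eq:m}
m(r):=\E L(r)=\sum_l\big(\log\alpha_l(r)-\alpha_l(r)+1\big)-\tfrac12\|R_r-\Id\|_2^2-\tfrac12|f_r|^2 .
\end{equation}
Hence $m'(1)=0$. Because $R_1'$ is triangular,
\[
-m''(1)=\sum_l\alpha_l'(1)^2+\|R_1'\|_2^2+|f_1'|^2=\tfrac12\|R_1'+R_1'^\top\|_2^2+|f_1'|^2=\Var L'(1)=J .
\]
On $\cW$, the third derivative of the $l$-th summand in \eqref{eq:m} is bounded by $C(|\alpha_l'|^2+|\alpha_l'\alpha_l''|+|\alpha_l-1||\alpha_l'''|)$. The Cauchy--Schwarz inequality and (C1), applied to these terms and to the two squared norms, give $|m'''|\le C\kappa J$ on $\cW$.

Let $\bar L:=L-m$. For $j=1,2,3$,
\[
\bar L^{(j)}(r)=-\tfrac12\big(\xi^\top A_j\xi-\tr A_j\big)-\xi^\top(R_r^\top f_r)^{(j)},\qquad A_j:=(R_r^\top R_r)^{(j)} .
\]
By Leibniz' rule and (C1), on $\cW$,
\begin{equation}\label{eq:fluct}
\|A_1\|\le C,\qquad \E\,\bar L^{(j)}(r)^2\le C\kappa^{2j-2}J .
\end{equation}
Therefore $\Xi:=|\bar L''(1)|+\int_\cW|\bar L'''(r)|\dif r$ satisfies $\E\,\Xi^2\le C\kappa^2J$, and
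\begin{equation}\label{eq:second}
|L''(r)+J|\le C\kappa J|r-1|+\Xi,\qquad r\in\cW .
\end{equation}
None of these constants depends on $c_1$. For small $c_1$, we get $L''\le-J/2$ on $\cW$ on the event $\Omega_1:=\{\Xi\le J/4\}$. By Chebyshev's inequality, $\bP(\Omega_1^c)\le C\kappa^2/J$.

\smallskip\noindent\emph{Step 2: no maximum outside $\cW$.}
Let $\cD'$ be one of the two components of $\{r\in\cD:|r-1|\ge\delta\}$, with endpoint $r_0=1\pm\delta$. Then
\[
\sup_{\cD'}e^{3L/4}\le e^{3L(r_0)/4}+\int_{\cD'}|L'(r)|e^{3L(r)/4}\dif r .
\]
By the Cauchy--Schwarz inequality and $\E e^{L}=1$, the expectation of the right hand side is at most $\cH(r_0)^{1/2}+\int_{\cD'}(\cI\cH)^{1/2}\dif r$. By (C2), $\cH^{1/4}\le e^{-cJ/\kappa^2}$ on $\cD'$. So (C3) and Markov's inequality show that the event $\Omega_2:=\{\sup_{|r-1|\ge\delta}L(r)<0\}$ satisfies
\[
\bP(\Omega_2^c)\le C\big(1+e^\kappa\sqrt J\big)e^{-cJ/\kappa^2}.
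\]
If $J/\kappa^3$ is large enough, then $cJ/\kappa^2\ge2\kappa$ and $J/\kappa^2\ge J^{1/3}$. Hence $\bP(\Omega_2^c)\le C/J$.

On $\Omega_1\cap\Omega_2$, the maximizer $\wh r$ lies in the interior of $\cW$, and $L'$ is strictly decreasing on $\cW$. Consequently,
\begin{equation}\label{eq:sign}
\big|\bP(\wh r\le r)-\bP(L'(r)\le0)\big|\le C\kappa^2/J,\qquad r\in\cW .
\end{equation}
For $r=1$ this is the second inequality in \eqref{eq:general}.

\smallskip\noindent\emph{Step 3: normal approximation.}
Let $|x|\le\delta\sqrt J$, $r=1+x/\sqrt J$, and let $s(r)$ be the standard deviation of $L'(r)$. By Step 1,
\[
|s(r)-\sqrt J|\le C\kappa\sqrt J\,|r-1|,\qquad |m'(r)+J(r-1)|\le C\kappa J(r-1)^2 .
\]
For small $c_1$, it follows that $s(r)\ge\sqrt J/2$ and $-m'(r)/s(r)=x(1+\epsilon)$, with $|\epsilon|\le C\kappa|x|/\sqrt J\le1/2$. By Lemma~\ref{lem:quad} and \eqref{eq:fluct},
\[
\big|\bP(L'(r)\le0)-\Phi(x)\big|\le\frac C{\sqrt J}+\big|\Phi(x(1+\epsilon))-\Phi(x)\big|\le\frac{C}{\sqrt J}\big(1+\kappa x^2e^{-x^2/8}\big)\le\frac{C\kappa}{\sqrt J}.
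\]
Together with \eqref{eq:sign}, this bounds the error for $|x|\le\delta\sqrt J$. For $|x|>\delta\sqrt J$, the error is at most $\bP(\Omega_2^c)+\Phi(-\delta\sqrt J)\le C\kappa/\sqrt J$. This proves \eqref{eq:general}.

\smallskip\noindent\emph{Step 4: the expansions.}
Let $\kappa^3/J\to0$. Lemma~\ref{lem:quad} gives $d_K(Z)\le C/\sqrt J$. By \eqref{eq:second}, for every fixed $h_0$,
\[
\sup_{|r-1|\le h_0/\sqrt J}|L''(r)/J+1|\to0\quad\text{in probability}.
\]
Taylor's formula now gives the first relation in \eqref{eq:LAN}. The second follows in the same way, because $\sqrt J(\wh r-1)$ is tight by \eqref{eq:general} and $L'(\wh r)=0$ on $\Omega_2$.
\end{proof}

\begin{thebibliography}{EAA21}
\small
\bibitem[Cia18]{Cia} I.~Cialenco. Statistical inference for SPDEs: an overview. \emph{Stat. Inference Stoch. Process.}, 21:309--329, 2018.

\bibitem[CDK19]{CDK} I.~Cialenco, F.~Delgado-Vences and H.-J. Kim. Drift estimation for discretely sampled SPDEs. arXiv:1904.10884, 2019.

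\bibitem[DA24]{DS} S.~Douissi and F.~Alshahrani. Parameter estimation for fractional stochastic heat equations: Berry--Ess\'een bounds in CLTs. arXiv:2409.05416, 2024.

\bibitem[EAA21]{EAA} K.~Es-Sebaiy, M.~Al-Foraih and F.~Alazemi. Wasserstein bounds in the CLT of the MLE for the drift coefficient of a stochastic partial differential equation. \emph{Fractal Fract.}, 5:187, 2021.

\bibitem[GP51]{GP} J.~Gil-Pelaez. Note on the inversion theorem. \emph{Biometrika}, 38:481--482, 1951.

\bibitem[HT21]{HT} F.~Hildebrandt and M.~Trabs. Parameter estimation for SPDEs based on discrete observations in time and space. \emph{Electron. J. Stat.}, 15:2716--2776, 2021.

\bibitem[HR95]{HR} M.~Huebner and B.~L. Rozovskii. On asymptotic properties of maximum likelihood estimators for parabolic stochastic PDE's. \emph{Probab. Theory Related Fields}, 103:143--163, 1995.

\bibitem[IH81]{IH} I.~A. Ibragimov and R.~Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.

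\bibitem[Kri19]{Kriz} P.~K\v r\'i\v z. A space-consistent version of the minimum-contrast estimator for linear stochastic evolution equations. arXiv:1901.00653, 2019.

\bibitem[Lot09]{Lot} S.~V. Lototsky. Statistical inference for stochastic parabolic equations: a spectral approach. \emph{Publ. Mat.}, 53:3--45, 2009.

\bibitem[NP12]{NP} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem[Pfa71]{Pf} J.~Pfanzagl. The Berry--Esseen bound for minimum contrast estimates. \emph{Metrika}, 17:82--91, 1971.

\bibitem[PR97]{PR} L.~I. Piterbarg and B.~L. Rozovskii. On asymptotic problems of parameter estimation in stochastic PDE's: discrete time sampling. \emph{Math. Methods Statist.}, 6:200--223, 1997.

\bibitem[vdV98]{vdV} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\end{thebibliography}

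\end{document}
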